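\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{conjecture}[lemma]{Conjecture}
\renewcommand{\qedsymbol}{Q.E.D.}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\K}{\mathbb K}
\newcommand{\tR}{\widetilde R}
\newcommand{\Ru}{R^{\mathrm{univ}}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

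\title[Tensor products of real modules]
{On the cyclic submodule of a tensor product of real modules
over quantized affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantized affine algebra, real module, $R$-matrix, cyclicity}
\subjclass{17B37}

\begin{document}
\begin{abstract}
We refine Kashiwara's theorem on the cyclicity of tensor products.
Take real simple modules with independent spectral parameters, and divide
their tensor product by the submodule generated by the extremal vectors.
We prove that the annihilator of the quotient is generated by the product of
the denominators of the $R$-matrices. This was known for good modules.
We also determine the conductor of the image of the quantized affine algebra.
The annihilator formula fails for the square of every non-real simple module.
In contrast with the case of good modules, the cyclic submodule need not be flat.
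\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper, we measure the failure of cyclicity for tensor products of
simple modules over a quantized affine algebra $U'_q(\g)$.
The affine Lie algebra $\g$ is arbitrary, twisted or not.

Kashiwara proved in \cite[Theorem 9.1]{K} that, for good modules
$M_1,\dots,M_m$, the module $(M_1)_{a_1}\otimes\dots\otimes(M_m)_{a_m}$ is
generated by the tensor product $u$ of the dominant extremal vectors as soon as
all the ratios $a_\nu/a_{\nu+1}$ are regular at $q=0$.
For fundamental representations this was conjectured in \cite{AK}.
Other approaches are due to Varagnolo--Vasserot \cite{VV} and to Chari \cite{C},
who gave a sufficient condition for arbitrary simple modules in the untwisted case.
Kang--Kashiwara--Kim--Oh \cite{KKKO} found the head of a product of two simple
modules when one of them is \emph{real}, that is, has a simple tensor square.
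Hernandez \cite{H} reduced the cyclicity of a product of simple modules to that
of the pairs (see also \cite{GM}).

These results tell for which parameters $u$ is a generator. A finer
question arises when the parameters are indeterminates.
Let $M_1,\dots,M_m$ be simple modules over the ground field $k$, and set
\[
\cO=k[z_1^{\pm1},\dots,z_m^{\pm1}],\qquad
M=(M_1)_{z_1}\otimes_\cO\dots\otimes_\cO(M_m)_{z_m}.
\]
Let $\cA\subset\End_\cO(M)$ be the image of $\cO\otimes U'_q(\g)$, and $N=\cA u$.
Let $M^\rev$ be the product in the reverse order, $R$ the normalized $R$-matrix
from $M$ to $M^\rev$, and
\[
D=\prod_{i<j}d_{M_i,M_j}(z_j/z_i)
\]
the product of the denominators of the normalized $R$-matrices of the pairs.
Kashiwara conjectured that $DM\subset N$ for two good modules
\cite[Conjecture 10.5]{K}. Recently Fei and Liu \cite[Theorem C]{FL} proved,
for any number of good modules, that
\begin{equation}\label{eq:FL}
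\Ann_\cO(M/N)=D\cO,\qquad N=M\cap R^{-1}M^\rev,\qquad
N\text{ is locally free}.
\end{equation}
Their argument requires that, at each value of the parameters, some ordering of
the factors be cyclic. For good modules this is Kashiwara's theorem. For real
modules it is false in general.

It is natural to ask whether \eqref{eq:FL} holds for all simple modules.
Our main result is the following.

\begin{thmA}
Assume that at most one of the simple modules $M_1,\dots,M_m$ is not real.
\begin{enumerate}
\item The annihilator of $M/N$ is $D\cO$.
\item The largest left ideal of $\End_\cO(M)$ contained in $\cA$ is
\[\Hom_\cO(M^\rev,M)\circ DR.\]
\end{enumerate}
\end{thmA}

We deduce (i) from (ii). The latter also controls the submodule generated by
any other set of vectors (Theorem~\ref{th:ann}), and it gives the exact ideal of
scalars that carry $\End_\cO(M)$ into $\cA$ (Corollary~\ref{cor:cond}).
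Good modules are real, and Kashiwara's hypothesis implies $D(a)\ne0$
by \cite[Proposition 9.3]{K}. Thus his theorem is the restriction of (i), for good
modules, to a part of the locus $D\neq0$.
We do not give a new proof of this location of the zeros.

The next two theorems show that the rest of the question has a negative answer.

\begin{thmB}
A simple module $X$ is real if and only if the formula
$\Ann_\cO(M/N)=D\cO$ holds for the pair $(X,X)$.
\end{thmB}

\begin{thmC}
For $\g=A_2^{(1)}$ there are real simple modules of dimensions $8$, $8$ and $3$
for which $N$ is not a reflexive $\cO$-module.
Hence the second and the third assertions of \eqref{eq:FL} both fail for them.
\end{thmC}

In particular, Theorem A cannot be obtained by checking it in codimension one.
Our proof is constructive. It starts from the device by which
Kitanine--Maillet--Terras \cite{KMT}, Maillet--Terras \cite{MT} and
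G\"ohmann--Korepin \cite{GK} solved the quantum inverse problem: the monodromy
matrix simplifies when the auxiliary space coincides with one of the factors.
Nazarov--Tarasov \cite{NT} applied it to the irreducibility of Yangian modules,
and the same degeneration is at the heart of \cite{KKKO}.
Here we apply it only to a factor at one end of the product, and we never invert
an $R$-matrix. The argument then works over $\cO$ and introduces no superfluous factor.

The paper is arranged as follows. In \S~\ref{sec:rev} we recall the $R$-matrices.
In \S~\ref{sec:mono} we produce elements of $\cA$, and in \S~\ref{sec:main} we
prove Theorem A. In \S~\ref{sec:nonreal} we prove Theorem B and bound the
annihilator for arbitrary simple modules. Theorem C is proved in
\S~\ref{sec:ex}. We have not determined the annihilator when several factors
are non-real; \S~\ref{sec:conj} contains a conjecture on that case.

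\section{Review on $R$-matrices}\label{sec:rev}

We follow the conventions of \cite{K} and \cite[\S~2]{KKKO}, where the facts
recalled without proof in this section can be found.

\subsection{Affinization}
Let $k$ be the algebraic closure of $\mathbb C(q)$ in
$\bigcup_n\mathbb C((q^{1/n}))$, and let $U=U'_q(\g)$ be the quantized affine
algebra over $k$, with generators $e_i,f_i,t_i^{\pm1}$ $(i\in I)$.
Modules are finite-dimensional and integrable before any extension of scalars.
Let $0\in I$ be the usual distinguished node; the coefficient of $\alpha_0$
in $\delta$ is $1$. A simple module $X$ has a dominant extremal vector $u_X$,
which spans its highest weight space with respect to $I\setminus\{0\}$.

Let $z$ be a unit of a commutative $k$-algebra $B$. The formulas
$e_i\mapsto z^{\delta_{i0}}e_i$, $f_i\mapsto z^{-\delta_{i0}}f_i$,
$t_i\mapsto t_i$ define a Hopf algebra automorphism of $B\otimes U$.
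We denote by $X_z$ the twist of $B\otimes X$ by it.

A tensor product of simple modules is called \emph{cyclic} if it is generated
by the tensor product of the dominant extremal vectors.
Every simple module is a quotient of a cyclic tensor product of modules
$W(\varpi_i)_a$, where the $W(\varpi_i)$ are the fundamental representations
\cite[\S~1, \S~9]{K}. Good modules, and in particular the $W(\varpi_i)$, are real,
since their tensor squares have simple crystals \cite[\S~4.3, \S~8]{K}.

\subsection{Normalized $R$-matrices}
The universal $R$-matrix has the form
\begin{equation}\label{eq:univ}
\Ru_{X,Y}(x\otimes y)=q^{(\wt x,\wt y)}\sum_\nu E_\nu y\otimes F_\nu x .
\end{equation}
Here $E_\nu\in U_q^+(\g)$ and $F_\nu\in U_q^-(\g)$ have opposite weights, and
each weight occurs for finitely many $\nu$.
It is a $U$-linear map from $X_{z_1}\otimes Y_{z_2}$ to $Y_{z_2}\otimes X_{z_1}$
with entries in $k[[z_2/z_1]]$. It is natural in $X$ and $Y$, and the universal
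$R$-matrix of a tensor product is the composite of those of the factors.

Let $X$ and $Y$ be simple. Then
\begin{equation}\label{eq:norm}
\Ru_{X,Y}=a_{X,Y}(z_2/z_1)\,R_{X,Y},\qquad a_{X,Y}(z)\in k[[z]]^\times,
\end{equation}
where the \emph{normalized $R$-matrix} $R_{X,Y}$ is rational in $z_2/z_1$ and
sends $u_X\otimes u_Y$ to $u_Y\otimes u_X$. The normalized $R$-matrices
satisfy the Yang--Baxter equation and $R_{Y,X}R_{X,Y}=\id$.
The \emph{denominator} $d_{X,Y}$ is the monic polynomial of least degree for which
\[\tR_{X,Y}=d_{X,Y}(z_2/z_1)R_{X,Y}\]
has Laurent polynomial entries. Thus $\tR_{X,Y}$ does not vanish at any
non-zero value of $z_2/z_1$.

Let $r_X\in\End_U(X\otimes X)$ be the value of $\tR_{X,X}$ at $z_1=z_2$.
It is non-zero, and it multiplies $u_X\otimes u_X$ by $d_{X,X}(1)$.
By \cite[\S~3]{KKKO}, $X$ is real if and only if $r_X$ is a scalar. Hence
\begin{equation}\label{eq:real}
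r_X=d_{X,X}(1)\,\id\quad\text{and}\quad d_{X,X}(1)\neq0
\qquad\text{if $X$ is real.}
\end{equation}

\begin{lemma}\label{lem:div}
Let $X$ and $Y$ be the simple quotients of cyclic tensor products
$P=\bigotimes_rP_r$ and $P'=\bigotimes_sP'_s$ of simple modules.
Then $d_{X,Y}$ divides $\prod_{r,s}d_{P_r,P'_s}$.
\end{lemma}
\begin{proof}
The composite of the $R_{P_r,P'_s}$ is a scalar multiple of $\Ru_{P,P'}$.
By naturality it induces a scalar multiple of $R_{X,Y}$. The scalar is $1$, as
one sees on the extremal vectors.
\end{proof}

\subsection{Reversal of the factors}\label{ss:reversal}
Fix simple modules $M_1,\dots,M_m$ with dominant extremal vectors
$u_1,\dots,u_m$. We keep the notations $\cO$, $M$, $\cA$, $u$, $N$ of the
introduction, and we let $\K$ be the fraction field of $\cO$.
Tensor products, $\Hom$ and $\End$ of $\cO$-modules are taken over $\cO$. We set
\[
\ga(M_1,\dots,M_m)=\Ann_\cO(M/N),\qquad
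d_{ij}=d_{M_i,M_j}(z_j/z_i)\quad(i\ne j).
\]
For a subsequence of the factors, the corresponding annihilator is regarded as
an ideal of $\cO$ by extension of scalars.

For an ordering $\sigma$ of the factors, let $M_\sigma$ be the tensor product
in that order. Let $D_\sigma$ be the product of the $d_{ij}$ over the pairs in
which $i$ precedes $j$. Composing normalized $R$-matrices, we get canonical
$U$-linear isomorphisms between the $\K\otimes M_\sigma$, which respect the
tensor products of the extremal vectors. Therefore $\cA$ acts on each $M_\sigma$,
and these isomorphisms carry $N$ into each $M_\sigma$.
Let $R\colon\K\otimes M\to\K\otimes M^\rev$ be the one for the reverse order.
Then
\[\tR=DR\colon M\longrightarrow M^\rev\]
is a composite in which each $\tR_{ij}=\tR_{M_i,M_j}$ $(i<j)$ occurs once.

The following localization argument appears in \cite{FL}.

\begin{lemma}\label{lem:prim}
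The entries of $\tR$ have no common prime factor. Equivalently, $f\in\K$
satisfies $fR(M)\subset M^\rev$ if and only if $f\in D\cO$.
\end{lemma}
\begin{proof}
One of the entries is $D$. So a common prime factor has the form
$p=z_j-az_i$ with $i<j$ and $a\in k^\times$. If $\{r,s\}\neq\{i,j\}$, then
$\tR_{sr}\tR_{rs}=d_{sr}d_{rs}$ is prime to $p$, and $\tR_{rs}$ is invertible over
the local ring $\cO_{(p)}$. The remaining factor $\tR_{ij}$ is non-zero
modulo $p$. Hence so is $\tR$. The two assertions are equivalent because $\cO$ is factorial.
\end{proof}

Since $R(N)\subset M^\rev$, we obtain, for arbitrary simple modules,
\begin{equation}\label{eq:lower}
\ga(M_1,\dots,M_m)\subset D\cO.
\end{equation}

\section{Monodromy operators}\label{sec:mono}

Let $X$ be a simple module and $w$ a further indeterminate.
Moving $X_w$ through all the factors of $M$, we define
\[
T(w)\colon X_w\otimes M\to M\otimes X_w,\qquad
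T'(w)\colon M\otimes X_w\to X_w\otimes M
\]
as the composite of the $\tR_{X,M_j}$ and as the composite of the $\tR_{M_j,X}$,
respectively. They are Laurent polynomials in $w$.

\begin{lemma}\label{lem:mono}
For $x\in X$ and $\xi\in\Hom_k(X,k)$, the operators
\[
y\mapsto(\id\otimes\xi)\,T(w)(x\otimes y)\quad\text{and}\quad
y\mapsto(\xi\otimes\id)\,T'(w)(y\otimes x)
\]
belong to $\cA[w^{\pm1}]$.
\end{lemma}
\begin{proof}
We may assume that $x$ is a weight vector. By \eqref{eq:norm},
\[
T(w)=c(w)\,\Ru_{X_w,M},\qquad
c(w)=\prod_{j=1}^m\frac{d_{X,M_j}(z_j/w)}{a_{X,M_j}(z_j/w)}\in\cO[[w^{-1}]].
\]
By \eqref{eq:univ}, the coefficient of $w^{-n}$ in
$(\id\otimes\xi)\Ru_{X_w,M}(x\otimes\,\cdot\,)$ is
\[\sum_\nu\xi(F_\nu x)\,E_\nu\circ q^{(\wt x,\,\cdot\,)}.\]
Here $F_\nu$ acts on the untwisted module $X$, and $\nu$ ranges over the indices
for which $\alpha_0$ has coefficient $n$ in the weight of $E_\nu$.
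The sum is finite, since $X$ has finitely many weights.
The operator $q^{(\wt x,\,\cdot\,)}$ belongs to $\cA$, because the projections
onto the weight spaces of $M$ are polynomials in the $t_i$.
Hence every coefficient of the first operator belongs to $\cA$.
For $T'(w)$ the proof is the same, with power series in $w$.
\end{proof}

Assume $m\ge2$, and detach a factor at one end of $M$. Let $M'$ be the tensor
product of the other factors, with scalars extended to $\cO$. Let $\cA'$, $u'$,
$N'$, $R'$ and $\tR'$ be the objects attached to $M'$ as in \S~\ref{ss:reversal}.
If the first factor $L=(M_1)_{z_1}$ is detached, then $M=L\otimes M'$, and we set
\[
D_1=\prod_{j>1}d_{1j},\qquad
\tR_{L,M'}=D_1R_{L,M'}\colon L\otimes M'\to M'\otimes L .
\]
If the last factor $L=(M_m)_{z_m}$ is detached, then $M=M'\otimes L$, and we define
$D_m=\prod_{i<m}d_{im}$ and $\tR_{M',L}=D_mR_{M',L}$ in the same way.
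In the two cases we have, respectively,
\begin{equation}\label{eq:fact}
\tR=(\tR'\otimes\id)\circ\tR_{L,M'},\qquad
\tR=(\id\otimes\tR')\circ\tR_{M',L}.
\end{equation}

\begin{proposition}\label{prop:key}
Assume that the detached factor is real. Let $x\in L$, $\xi\in\Hom(L,\cO)$
and $b\in\cA'$.
\begin{enumerate}
\item If $M=L\otimes M'$, then $\cA$ contains the operator
\[\Phi(x,\xi,b)\colon y\mapsto x\otimes(b\otimes\xi)(\tR_{L,M'}\,y).\]
\item If $M=M'\otimes L$, then $\cA$ contains the operator
\[y\mapsto(\xi\otimes b)(\tR_{M',L}\,y)\otimes x.\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take $X=M_1$ and put $w=z_1$. By \eqref{eq:real}, the first crossing in $T(z_1)$
is a non-zero scalar, so that
\begin{equation}\label{eq:Tz}
T(z_1)(x\otimes y)=d_{X,X}(1)\;x\otimes\tR_{L,M'}(y)\qquad(x\in L,\ y\in M).
\end{equation}
The operator $\Phi(x,\xi,b)$ is $\cO$-linear in each of $x$, $\xi$, $b$.
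Therefore Lemma~\ref{lem:mono} gives $\Phi(x,\xi,1)\in\cA$ for all $x$ and $\xi$.

Now let $g\in U$, and let $S$ be the antipode. In $U\otimes U$ we have
\[1\otimes g=\sum\Delta(g_{(2)})\,\bigl(S^{-1}(g_{(1)})\otimes1\bigr).\]
It follows that
\[
\Phi(x,\xi,g)=\sum g_{(2)}\circ\Phi\bigl(S^{-1}(g_{(1)})x,\,\xi,\,1\bigr)\in\cA .
\]
Since the image of $U$ spans $\cA'$ over $\cO$, this proves (i).

(ii) Take $X=M_m$. Then $T'(z_m)(y\otimes x)=d_{X,X}(1)\,\tR_{M',L}(y)\otimes x$.
We conclude as before, using
$g\otimes1=\sum\Delta(g_{(1)})\bigl(1\otimes S(g_{(2)})\bigr)$.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{th:op}
Assume that at most one of the $M_\nu$ is not real. For $\phi\in\End(M)$,
the following conditions are equivalent.
\begin{enumerate}
\item $\phi=\psi\circ\tR$ for some $\psi\in\Hom(M^\rev,M)$.
\item $\End(M)\circ\phi\subset\cA$.
\end{enumerate}
\end{theorem}
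\begin{proof}
(i)$\Rightarrow$(ii). Since $M$ and $M^\rev$ are free, it is enough to show that
\begin{equation}\label{eq:rank1}
\bigl(y\mapsto\lambda(\tR y)\,v\bigr)\in\cA
\qquad\text{for all $v\in M$ and $\lambda\in\Hom(M^\rev,\cO)$.}
\end{equation}
We argue by induction on $m$.
If $m=1$, then $\cA=\End(M)$ by Burnside's theorem, because twisting by an
automorphism of $\cO\otimes U$ does not change the image.

If $m\ge2$, then $M_1$ or $M_m$ is real. Suppose that $M_1$ is real, and write
$M=L\otimes M'$. By linearity we may assume $v=x\otimes v'$ and
$\lambda=\lambda'\otimes\xi$. The induction hypothesis shows that the operator
$b\colon y'\mapsto\lambda'(\tR'y')\,v'$ belongs to $\cA'$.
By \eqref{eq:fact}, the operator in \eqref{eq:rank1} is $\Phi(x,\xi,b)$.
It belongs to $\cA$ by Proposition~\ref{prop:key}~(i).
If $M_m$ is real, we use Proposition~\ref{prop:key}~(ii) instead.

(ii)$\Rightarrow$(i). The lattice $\Lambda=R^{-1}(M^\rev)\subset\K\otimes M$ is stable
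under $\cA$. Let $y\in\Lambda$ and $\lambda\in\Hom(M,\cO)$, and set
$f=\lambda(\phi y)\in\K$. For each $v\in M$, the operator
$\lambda(\phi(\,\cdot\,))\,v$ belongs to $\cA$, and hence $fv\in\Lambda$.
Thus $fR(M)\subset M^\rev$, and $f\in D\cO$ by Lemma~\ref{lem:prim}.
This shows $\phi(\Lambda)\subset DM$. So $\psi=D^{-1}\phi R^{-1}$ sends $M^\rev$
into $M$.
\end{proof}

For an $\cA$-submodule $K$ of $M$, let $\gc(K)\subset\cO$ be the ideal generated by
the coordinates of the vectors $\tR y$ $(y\in K)$.

\begin{theorem}\label{th:ann}
Assume that at most one of the $M_\nu$ is not real.
\begin{enumerate}
\item $\ga(M_1,\dots,M_m)=D\cO$.
\item For every $\cA$-submodule $K$ of $M$,
\[\gc(M)\cdot\Ann(M/K)\subset\gc(K)\subset\Ann(M/K).\]
In particular, $\Ann(M/K)$ and $\gc(K)$ coincide outside the zero set of $\tR$.
This set lies in the hypersurface $D=0$, has codimension at least two in
$\operatorname{Spec}\cO$, and is empty if $m=2$.
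\end{enumerate}
\end{theorem}
\begin{proof}
(ii) By \eqref{eq:rank1}, $K$ contains $\lambda(\tR y)v$ for all $y\in K$, $v\in M$
and $\lambda$. This is the second inclusion. If $fM\subset K$, then
$f\gc(M)=\gc(fM)\subset\gc(K)$, which is the first one.
The statements on the zero set follow from $D\in\gc(M)$, from Lemma~\ref{lem:prim}
and from the definition of the denominator.

(i) We have $\tR u=D\,u_m\otimes\dots\otimes u_1$. Hence
$D\in\gc(N)\subset\Ann(M/N)$. The opposite inclusion is \eqref{eq:lower}.
\end{proof}

This completes the proof of Theorem A. Let us record what it gives at a point.
This pointwise statement can also be extracted from \cite{KKKO} and \cite{H}.

\begin{corollary}\label{cor:point}
Under the same assumption, let $a\in(k^\times)^m$. The module
$M_a=(M_1)_{a_1}\otimes\dots\otimes(M_m)_{a_m}$ is cyclic if and only if
$D(a)\neq0$. In that case, a vector generates $M_a$ if and only if it is not killed
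by the value of $R$ at $a$.
\end{corollary}
\begin{proof}
The fiber of $M/N$ at $a$ is $M_a/Uu$, and the support of $M/N$ is the zero set of
its annihilator. If $D(a)\ne0$, the kernel of $R$ at $a$ is a proper submodule.
Any vector outside it generates $M_a$ by \eqref{eq:rank1}.
\end{proof}

The criterion for irreducibility has a similar refinement.

\begin{corollary}\label{cor:cond}
Under the same assumption,
\[
\{f\in\cO\,;\,f\End(M)\subset\cA\}=\Bigl(\prod_{i\neq j}d_{ij}\Bigr)\cO .
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{th:op}, $f$ belongs to the left-hand side if and only if
$(f/D)R^{-1}$ sends $M^\rev$ into $M$. Apply Lemma~\ref{lem:prim} to the
reverse order.
\end{proof}

We shall see in \S~\ref{sec:ex} that the formula $N=M\cap R^{-1}M^\rev$ fails for
real modules. It does remain true on the subspace $L\otimes u'$.

\begin{proposition}\label{prop:mem}
Assume that $M_1$ is real, the other factors being arbitrary simple modules,
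and write $M=L\otimes M'$. For $x\in L$, we have $x\otimes u'\in N$ if and only if
$R(x\otimes u')\in M^\rev$.
\end{proposition}
\begin{proof}
The condition is clearly necessary. Assume it, and set
$y=R_{L,M'}(x\otimes u')$. The denominator of $y$ divides $D_1$. It is also
independent of $z_1$, because $y=(R'{}^{-1}\otimes\id)R(x\otimes u')$.
Hence $y\in M'\otimes L$.

Let $x(w)$, $y(w)$ and $D_1(w)$ be obtained by substituting $w$ for $z_1$.
Take $X=M_1$ and set $\eta=T(w)(x(w)\otimes u)$. By Lemma~\ref{lem:mono},
$\eta\in N[w^{\pm1}]\otimes_kX$. The Yang--Baxter equation gives
\[
\eta=D_1(w)\,(R_{L,M'}^{-1}\otimes\id)(\id\otimes\tR_{X,X})\bigl(y(w)\otimes u_1\bigr).
\]
The denominator of $R_{L,M'}^{-1}$ is independent of $w$, hence prime to $D_1(w)$.
Therefore $\eta=D_1(w)\eta'$ with $\eta'\in M[w^{\pm1}]\otimes_kX$.
The top coefficient of $D_1(w)$ in $w$ is a unit, so $D_1(w)$ is not a zero divisor on
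$(M/N)[w^{\pm1}]$. Thus $\eta'\in N[w^{\pm1}]\otimes_kX$.
By \eqref{eq:Tz}, the value of $\eta'$ at $w=z_1$ is
$d_{X,X}(1)\,x\otimes u'\otimes u_1$. Hence $x\otimes u'\in N$.
\end{proof}

\section{Non-real modules}\label{sec:nonreal}

Non-real simple modules exist (\cite{L}, \cite[\S~13]{HL}).
The next theorem, together with Theorem~\ref{th:ann}, proves Theorem B.

\begin{theorem}\label{th:conv}
If a simple module $X$ is not real, then
\[\ga(X,X)\subset(z_1-z_2)\,d_{X,X}(z_2/z_1)\,\cO .\]
\end{theorem}
\begin{proof}
Both $M$ and $M^\rev$ have $\cO\otimes X\otimes X$ as underlying $\cO$-module, and the
two actions of $U$ agree modulo $z_1-z_2$. Since $R$ is $U$-linear and fixes $u$,
we have
\[Ry\equiv y\pmod{z_1-z_2}\qquad\text{for all $y\in N$.}\]
Let $f\in\ga(X,X)$. By \eqref{eq:lower}, $f=hD$ with $h\in\cO$.
For $x\in X\otimes X$ we have $fx\in N$, and hence
\[h\,\tR x=R(fx)\equiv hDx\pmod{z_1-z_2}.\]
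If $z_1-z_2$ does not divide $h$, we may cancel $h$ in the domain $\cO/(z_1-z_2)$.
We obtain $r_X=d_{X,X}(1)\,\id$, so that $X$ is real. This is a contradiction.
\end{proof}

Whatever the other factors are, a real factor at one end can be removed.

\begin{theorem}\label{th:split}
Let $M_1,\dots,M_m$ be arbitrary simple modules, $m\ge2$.
\begin{enumerate}
\item If $M_1$ is real, then $\ga(M_1,\dots,M_m)=D_1\cdot\ga(M_2,\dots,M_m)$.
\item If $M_m$ is real, then $\ga(M_1,\dots,M_m)=D_m\cdot\ga(M_1,\dots,M_{m-1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove (i), the proof of (ii) being symmetric. Write $M=L\otimes M'$.
Let $h\in\Ann(M'/N')$, $x\in L$ and $v'\in M'$. Choose $b\in\cA'$ with $bu'=hv'$, and
$\xi$ with $\xi(u_1)=1$. By Proposition~\ref{prop:key}, $N$ contains
$\Phi(x,\xi,b)u=D_1h\,x\otimes v'$. Hence $D_1h$ annihilates $M/N$.

Conversely, let $fM\subset N$. By \eqref{eq:lower}, $f=D_1h$ with $h\in\cO$. Then
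\[h\,\tR_{L,M'}(M)\subset R_{L,M'}(N)=\cA\,(u'\otimes u_1)\subset N'\otimes L.\]
The image of $\tR_{L,M'}$ contains $p\,(M'\otimes L)$, where
$p=\prod_{j>1}d_{1j}d_{j1}$. So $hp$ annihilates $M'/N'$.
Now $M'/N'$ has the form $k[z_1^{\pm1}]\otimes_kC$ for a module $C$ over the Laurent
polynomials in $z_2,\dots,z_m$, and the top coefficient of $p$ in $z_1$ is a unit.
Hence $p$ is not a zero divisor on $M'/N'$, and $h\in\Ann(M'/N')$.
\end{proof}

This yields an explicit bound in complete generality.

\begin{proposition}\label{prop:bound}
Let $M_1,\dots,M_m$ be arbitrary simple modules. For $i<m$, write $M_i$ as a quotient
of a cyclic tensor product $\bigotimes_rP_{i,r}$ of real simple modules, for instance
of twisted fundamental representations. Then
\[
\prod_{i<j}\prod_r d_{P_{i,r},M_j}(z_j/z_i)\in\ga(M_1,\dots,M_m)\subset D\cO .
\]
\end{proposition}
\begin{proof}
Apply Theorem~\ref{th:split}~(i) repeatedly to the sequence
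$(P_{1,1},P_{1,2},\dots,M_2,\dots,M_m)$, and then specialize the parameters of all the
$P_{1,r}$ to $z_1$. The factors $d_{P_{1,r},P_{1,s}}$ $(r<s)$ become non-zero constants by
Corollary~\ref{cor:point}. Passing to the quotient $M_1$, we find that
$\ga(M_1,\dots,M_m)$ contains
\[\prod_{j>1}\prod_rd_{P_{1,r},M_j}(z_j/z_1)\cdot\ga(M_2,\dots,M_m).\]
The assertion follows by induction on $m$.
\end{proof}

\section{A non-reflexive cyclic submodule}\label{sec:ex}

In this section $\g=A_2^{(1)}$, and we prove Theorem C.

\subsection{Review on $q$-characters}
We use the $q$-characters $\chi_q$ of \cite{FR,FM}. Write $Y_{i,r}$ for $Y_{i,q^r}$, and
set $A_{i,r}=Y_{i,r-1}Y_{i,r+1}Y_{3-i,r}^{-1}$ $(i=1,2)$. These are algebraically
independent. The simple module with dominant highest monomial $\pi$ is denoted by
$L(\pi)$; its $q$-character is $\pi$ times a polynomial in the $A_{i,r}^{-1}$.
Set $V_r=L(Y_{1,r})$ and $V'_r=L(Y_{2,r})$. The following facts are standard, and
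each of them has a counterpart with the nodes $1$ and $2$ exchanged.

(a) $\chi_q(V_r)=Y_{1,r}+Y_{1,r+2}^{-1}Y_{2,r+1}+Y_{2,r+3}^{-1}
=Y_{1,r}(1+A_{1,r+1}^{-1}+A_{1,r+1}^{-1}A_{2,r+2}^{-1})$.

(b) The product $V_r\otimes V_s$ is reducible exactly when $|r-s|=2$, and
$V_r\otimes V'_s$ exactly when $|r-s|=3$. In the Grothendieck ring,
\[
[V_r][V_{r+2}]=[L(Y_{1,r}Y_{1,r+2})]+[V'_{r+1}],\qquad
[V_r][V'_{r+3}]=[L(Y_{1,r}Y_{2,r+3})]+1 .
\]
For a reducible pair, the denominator vanishes at $1$ for exactly one of the two
orders. For an irreducible pair it vanishes for neither (\cite{AK}, \cite[\S~9]{K}).

(c) Let $\pi'$ be a monomial of $\chi_q(L(\pi))$ such that $\pi'/\pi$ involves no
$A_{i,r}$ with a given $i$. Then $\pi'$ has non-negative exponents in the $Y_{i,r}$.
Let $\varphi$ be the $q$-character, divided by its highest monomial, of the
simple $U'_q(\widehat{\mathfrak{sl}}_2)$-module given by these exponents.
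Then all the monomials of $\pi'\varphi$, with $A_r$ read as $A_{i,r}$, occur in
$\chi_q(L(\pi))$ (\cite[\S~5]{HL}).

(d) For $\widehat{\mathfrak{sl}}_2$, the polynomial $\varphi$ is $1+A_{r+1}^{-1}$ for $Y_r$,
and $1+A_{r+3}^{-1}+A_{r+3}^{-1}A_{r+1}^{-1}$ for $Y_rY_{r+2}$. Moreover
$L(Y_rY_{r+4})\simeq L(Y_r)\otimes L(Y_{r+4})$ and
$L(Y_r^2Y_{r+2})\simeq L(Y_r)\otimes L(Y_rY_{r+2})$ (\cite{CP}).

\subsection{The three modules}
Set
\[
\pi_1=Y_{1,0}Y_{2,3},\qquad \pi_2=Y_{2,1}Y_{1,4},\qquad \pi_3=Y_{1,2},\qquad
M_i=L(\pi_i),
\]
and $W=L(Y_{2,1}Y_{2,3})$. By (b), the dimensions of $M_1,M_2,M_3$ are $8,8,3$.

\begin{lemma}\label{lem:ex}
\begin{enumerate}
\item The modules $M_1,M_2,M_3$ are real.
\item For $i\neq j$, at least one of $d_{M_i,M_j}(1)$ and $d_{M_j,M_i}(1)$ is non-zero.
\item $L(\pi_1\pi_2)\otimes M_3$ has a quotient which has $W$ as a composition factor
and in which the highest weight vector vanishes.
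\item The multiplicity of $W$ is one in $M_1\otimes M_2\otimes M_3$, and also in
$L(\pi_i\pi_j)\otimes M_l$ whenever $\{i,j,l\}=\{1,2,3\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\chi_q(M_1)=\chi_q(V_0)\chi_q(V'_3)-1$. Every monomial of it other than
$\pi_1$ contains one of $Y_{1,2},Y_{2,5},Y_{1,6}$ with a negative exponent, and these
variables never have positive exponents. So $\chi_q(M_1)^2$ has only one dominant
monomial, and $M_1$ is real. The case of $M_2$ is obtained by exchanging the nodes and
shifting $r$. The module $M_3$ is fundamental.

(ii) The fundamental constituents of $M_1,M_2,M_3$ are $\{V_0,V'_3\}$, $\{V'_1,V_4\}$
and $\{V_2\}$. Between two of these sets there is exactly one reducible pair. These pairs are
$\{V'_3,V'_1\}$, $\{V_0,V_2\}$ and $\{V_4,V_2\}$. Now use (b) and Lemma~\ref{lem:div}.

Before going on, set $y_1=A_{1,1}^{-1}$, $y_2=A_{2,2}^{-1}$, $y_3=A_{1,3}^{-1}$.
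We claim that
\begin{equation}\label{eq:pairs}
\pi_i\pi_j\,y_iy_j\ \text{ occurs in }\ \chi_q(L(\pi_i\pi_j))\qquad(i\neq j).
\end{equation}
We use (c) and (d). For $\pi_1\pi_3=Y_{1,0}Y_{1,2}Y_{2,3}$, apply them at the node $1$.
For $\pi_1\pi_2$, the node $1$ gives the monomial
$\pi_1\pi_2y_1=Y_{1,2}^{-1}Y_{1,4}Y_{2,1}^2Y_{2,3}$, and then the node $2$ gives the
factor $y_2$. For $\pi_2\pi_3$, the node $2$ gives
$\pi_2\pi_3y_2=Y_{2,3}^{-1}Y_{1,2}^2Y_{1,4}$, and then the node $1$ gives the factor $y_3$.

(iii) We have $\chi_q(W)=\chi_q(V'_1)\chi_q(V'_3)-\chi_q(V_2)$. Each of its monomials,
except the highest one, contains $Y_{2,5}^{-1}$ or $Y_{1,6}^{-1}$.
Consider a dominant monomial of $\chi_q(W)\chi_q(V_0)\chi_q(V_4)$.
Since $Y_{1,6}^{-1}$ and $Y_{2,7}^{-1}$ cannot be cancelled, $V_4$ contributes its highest
monomial. Then so does $W$, and $V_0$ contributes $Y_{1,0}$ or $Y_{2,3}^{-1}$.
Thus the dominant monomials are $\pi_1\pi_2$ and $\pi_1\pi_2y_1y_2$, each with multiplicity one.
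Both belong to $L(\pi_1\pi_2)$ by \eqref{eq:pairs}. Hence
\[L(\pi_1\pi_2)\simeq W\otimes V_4\otimes V_0\simeq W\otimes V_0\otimes V_4 .\]
As $V_4\otimes V_2$ is a twist of $V_2\otimes V_0$, one of $V_0\otimes V_2$ and
$V_4\otimes V_2$ is not cyclic, by (b) and Corollary~\ref{cor:point}.
It has $V'_1$, respectively $V'_3$, as a quotient. So $L(\pi_1\pi_2)\otimes V_2$ maps onto
$W\otimes V_4\otimes V'_1$ or onto $W\otimes V_0\otimes V'_3$.
Both modules have $W$ as a composition factor by (b), and their highest weight is smaller
than that of $L(\pi_1\pi_2)\otimes V_2$.

(iv) Put equal to zero all the $A_{i,r}^{-1}$ other than $y_1,y_2,y_3$.
By (a) and (b), $\chi_q(M_i)/\pi_i$ becomes $1+y_i$. Therefore the monomial
\[\pi_1\pi_2\pi_3\,y_1y_2y_3=Y_{2,1}Y_{2,3}\]
occurs exactly once in $\chi_q(M_1\otimes M_2\otimes M_3)$.
By (iii), $W$ is a composition factor of this product. Hence its multiplicity is one,
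and no other composition factor contains that monomial.
By \eqref{eq:pairs}, the monomial occurs in $\chi_q(L(\pi_i\pi_j)\otimes M_l)$.
The assertion follows.
\end{proof}

\subsection{Proof of Theorem C}
Let $\widehat\cO$ be the completion of $\cO$ at the point $(1,1,1)$, and denote by a
hat the extension of scalars to $\widehat\cO$.
As in \S~\ref{ss:reversal}, we regard the six modules $\widehat M_\sigma$ as
$\widehat\cA$-stable lattices in one vector space. All of them contain $\widehat N$.

The algebra $\widehat\cA$ is finite over the complete local ring $\widehat\cO$, and $W$ is
one of its simple modules. By lifting of idempotents, there is an idempotent
$e\in\widehat\cA$ such that, for every $\widehat\cA$-module $Z$ of finite length,
$\dim_keZ$ is the multiplicity of $W$ in $Z$. By Lemma~\ref{lem:ex}~(iv), each
$e\widehat M_\sigma$ is free of rank one.

Let $\sigma$ and $\sigma'$ differ by the exchange of two adjacent factors $M_i,M_j$.
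By Lemma~\ref{lem:ex}~(ii), we may assume that $i$ precedes $j$ in $\sigma$ and that
$d_{M_i,M_j}(1)\ne0$. Then $\widehat M_\sigma\subset\widehat M_{\sigma'}$.
On the closed fibers this inclusion induces the value of $R_{M_i,M_j}$ at $1$, tensored
with the identity. The image of that value has $L(\pi_i\pi_j)$ as a composition factor.
By Lemma~\ref{lem:ex}~(iv), the map $e\widehat M_\sigma\to e\widehat M_{\sigma'}$ is
therefore non-zero on the closed fibers, and so it is bijective.
Hence $E=e\widehat M_\sigma$ does not depend on $\sigma$.

Write $e\widehat N=JE$ with an ideal $J$ of $\widehat\cO$.
By Theorem~\ref{th:ann}, $J$ contains every $D_\sigma$.
Up to a unit, $D_\sigma$ is a product of powers of the $z_i-z_j$.
By Lemma~\ref{lem:ex}~(ii), none of these three primes divides all the $D_\sigma$.
Thus $J$ is contained in no prime ideal of height one.

On the other hand, take $\sigma=(i,j,3)$ with $\{i,j\}=\{1,2\}$ and $d_{M_i,M_j}(1)\ne0$.
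Then $M_i\otimes M_j$ is cyclic, so it maps onto $L(\pi_1\pi_2)$.
By Lemma~\ref{lem:ex}~(iii), $W$ is a composition factor of the closed fiber of
$\widehat M_\sigma/\widehat N$. Hence $J\neq\widehat\cO$.

So $J$ is a proper ideal of height at least two in a regular local ring, and it is not
reflexive. Since $JE$ is a direct summand of $\widehat N$, the module $N$ is not reflexive.
Finally, locally free modules are reflexive, and so is the intersection of the two free
lattices $M$ and $R^{-1}M^\rev$. This proves Theorem C. \qed

\section{Conjectural form of the annihilator}\label{sec:conj}

Let $M_1,\dots,M_m$ be arbitrary simple modules. Twisting two factors by the same unit does
not change the image of $\cO\otimes U$. Hence $\ga(M_i,M_j)$ is generated by a polynomial
$c_{ij}$ in $z_j/z_i$, which is non-zero by Proposition~\ref{prop:bound}. We have
\begin{equation}\label{eq:cij}
\ga(M_1,\dots,M_m)\subset\Bigl(\prod_{i<j}c_{ij}\Bigr)\cO .
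\end{equation}
Indeed, localize at a prime $z_j-az_i$. As in the proof of Lemma~\ref{lem:prim}, we can
make $M_i$ and $M_j$ adjacent by means of invertible $R$-matrices. Then $M/N$ maps onto
the corresponding quotient for the pair $(M_i,M_j)$, tensored with the remaining factors.

\begin{conjecture}
The inclusion \eqref{eq:cij} is an equality.
\end{conjecture}

By Hernandez's theorem \cite{H}, the two sides have the same radical.
Theorem~\ref{th:split} proves the conjecture when there is at most one non-real factor, and
also when there are two and they are adjacent. We have no proof in general.
Theorem B shows that $c_{ij}$ cannot be replaced by $d_{ij}$.

\end{document}
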